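\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\sa}{\underline{ann}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

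\begin{document}

\title{The Cohomology Annihilator of a Rational Surface Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cohomology annihilator of every rational surface singularity, in any characteristic. It is the integrally closed ideal defined on the minimal resolution by the sum of the fundamental cycles of all infinitely near singular points, and it equals the annihilator of the singularity category. More precisely, for every $n$ we compute the annihilator of the bifunctor $\Ext^n$ from the dual graph. It is constant for $n\geq 4$ and can be strictly smaller for $n=3$. The proof also gives the length of every higher $\Tor$ module between maximal Cohen--Macaulay modules.
\end{abstract}

\maketitle

\section{Introduction}

Over a singular local ring $R$ the functors $\Ext^n_R$ are nonzero for all $n$, but some elements of $R$ kill all of them once $n$ is large. Following Iyengar and Takahashi \cite{IT}, put
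\[
\ca^n(R)=\bigcap_{L,L'}\ann_R\Ext_R^{\geq n}(L,L'),\qquad \ca(R)=\bigcup_n\ca^n(R),
\]
where $L$ and $L'$ run over the finitely generated modules. The ideal $\ca(R)$ is the \emph{cohomology annihilator}. It is contained in the annihilator of the singularity category $\Dsg(R)$, with equality when $R$ is Gorenstein. Under mild hypotheses both ideals define the singular locus \cite{IT,Liu}.

For an isolated singularity this says only that the two ideals are primary to the maximal ideal, and the problem is to find the ideals themselves. For a reduced complete curve singularity, Wang \cite{Wang} showed that $\ca(R)$ contains the conductor, and Esentepe \cite{Esentepe} proved equality in the Gorenstein case. Esentepe also transferred the answer to double covers $z^2=f(x,y)$, which gives $\ca(R)$ for the complex rational double points. The other rational surface singularities are not Gorenstein, so they cannot be reached in this way, and most of them have infinitely many indecomposable maximal Cohen--Macaulay (CM) modules. For these, Maeda, Okuma, Watanabe and Yoshida \cite{MOWY} computed the trace ideal of the canonical module, which is the annihilator of $\Ext^{\geq1}_R(\omega_R,-)$. As far as we know, no formula for $\ca(R)$ has been available, even for the class of quotient singularities.

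In this paper we solve the problem for all rational surface singularities. Let $X\to\Spec R$ be the minimal resolution, and for an effective exceptional cycle $D$ put $I(D)=\HH^0(\cO_X(-D))\subseteq R$. The surface $X$ is obtained by repeatedly blowing up singular points. Let $P$ be the finite set of singular points that occur, including the closed point of $\Spec R$. Each $p\in P$ is a rational singularity, and its fundamental cycle $Z_p$ is a cycle on $X$. Our main theorem is the following.

\begin{theorem}[=\ref{main}]\label{intromain}
Let $R$ be a rational surface singularity and put $W=\sum_{p\in P}Z_p$. Then for all $n\geq 4$
\[
\ca^n(R)=\ca(R)=\ann_R\Dsg(R)=I(W).
\]
\end{theorem}

The precise hypotheses are in \S\ref{prelim}. They allow positive and mixed characteristic, and $R$ need not be complete. The cycle $W$ is found from the dual graph by a short recursion, which more generally assigns a cycle $W(T)$ to any set $T$ of exceptional curves. Like the conductor of a plane curve, $\ca(R)$ is therefore described by conditions at the infinitely near singular points.

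The ideals $\ca^n(R)$ are zero for $n\leq2$, which leaves only $n=3$. Here all CM modules contribute, and the canonical divisor $K$ of $X$ enters the answer.

\begin{theorem}[=\ref{third}]\label{introthird}
Let $F$ be the smallest effective cycle such that $(K+F)\cdot E_i\leq0$ for every exceptional curve $E_i$, and let $T$ be the set of curves for which equality holds. Then
\[
\ca^3(R)=I(F+W(T)).
\]
\end{theorem}

The cycle $F$ is the one that describes the canonical trace ideal in \cite{MOWY}. Together the two theorems give the following.

\begin{corollary}[=\ref{numerical}]
For $n\geq3$ the ideal $\ca^n(R)$ is integrally closed, and its colength depends only on the dual graph. Further, $\ca(R)$ is the maximal ideal if and only if one blow-up resolves $R$, whereas $\ca^3(R)$ is the maximal ideal if and only if $X$ has at most two exceptional curves.
\end{corollary}

The bound $n\geq4$ in Theorem~\ref{intromain} is sharp, as the cyclic quotient $\frac1{21}(1,8)$ shows. We also find the annihilator of each individual object of $\Dsg(R)$ (Corollary~\ref{objects}), and a formula for the lengths of $\Tor$ modules that resembles Noether's formula for intersection multiplicities (Corollary~\ref{tor}).

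The proofs use the correspondence between CM modules and vector bundles on $X$ due to Artin--Verdier, Esnault and Wunram \cite{AV,Esnault,Wunram}. They also use the link between syzygies and special modules found by Iyama and Wemyss \cite{IW}, in a geometric form that we prove directly. We first identify the annihilator of $\Ext^{\geq1}_R(M,-)$ with the annihilator of a sheaf supported on the exceptional curves. When $M$ is a syzygy of a CM module, this sheaf has no cohomology. The main step is to show that multiplying it by the maximal ideal produces the sheaves of the same kind at the singular points of the blow-up, so that induction applies.

The paper is organized as follows. In \S\ref{prelim} we define the cycles and collect the facts about vector bundles that we need. Theorem~\ref{intromain} is proved in \S\ref{stable} and Theorem~\ref{introthird} in \S\ref{degree3}. In \S\ref{examples} we turn the recursion into a simple rule when the fundamental cycle is reduced, and work out some examples.

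\section{Preliminaries}\label{prelim}

By a \emph{rational surface singularity} we mean a non-regular, excellent, normal local domain $(R,\m,k)$ of dimension two, with $k$ algebraically closed, which has a canonical module and whose minimal resolution $\pi\colon X\to\Spec R$ satisfies $\HH^1(\cO_X)=0$. Excellence and the existence of a canonical module are automatic if $R$ is complete or essentially of finite type over a field. Modules are finitely generated and sheaves are coherent.

Let $\{E_i\}_{i\in \Gamma}$ be the exceptional curves and $E$ their union. We regard $\Gamma$ as the dual graph, labelled by self-intersection numbers. A \emph{cycle} is an integral combination of the $E_i$. We write $\omega=\cO_X(K)$ for the canonical bundle, so that $K\cdot E_i=-E_i^2-2\geq0$. A line bundle is \emph{nef} if it has non-negative degree on each $E_i$, and a cycle $D$ is \emph{anti-nef} if $\cO_X(-D)$ is nef. The intersection form is negative definite, so we may identify a first Chern class with the element of $\bigoplus\mathbb{Q}E_i$ that has the same intersection numbers.

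For a nonempty connected $C\subseteq \Gamma$, the \emph{fundamental cycle} $Z_C$ is the smallest nonzero effective cycle supported on $C$ with $Z_C\cdot E_i\leq0$ for all $i\in C$. Put $Z=Z_\Gamma$. We use the following standard facts.

\begin{itemize}
\item[(A)] $\HH^2$ vanishes on $X$. Hence if $\HH^1(\cF)=0$, then $\HH^1$ vanishes on every quotient of $\cF$, and on $\cF\otimes\cG$ whenever $\cG$ is globally generated. In particular $\HH^1(\cG)=0$.

\item[(B)] A line bundle is globally generated if and only if it is nef \cite[12.1]{Lipman69}. In particular $\omega$ is globally generated.

\item[(C)] We have $\m\cO_X=\cO_X(-Z)$ and $\chi(\cO_Z)=1$, and $-Z^2\geq2$ is the multiplicity of $R$ \cite{Artin,Lipman69}.

\item[(D)] Let $\cL$ be nef, and let $\rho\colon X\to Y$ be the Stein factorization of the morphism it defines. Then $\rho$ contracts each connected component of $\{i\mid \cL\cdot E_i=0\}$ to a point $y$, and is an isomorphism elsewhere. The ring $\cO_{Y,y}$ is a rational surface singularity \cite[1.2]{Lipman69}, with minimal resolution $X_y=X\times_Y\Spec\cO_{Y,y}$, and $\cL$ is trivial on $X_y$. If $\cL=\cO_X(-Z)$, then $Y$ is the blow-up of $\m$ \cite{Tjurina,Lipman69}.
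\end{itemize}

In the situation of (D), the vanishing $\HH^1(X,\cF)=0$ implies $\HH^1(X_y,\cF)=0$. Indeed $R^1\rho_*\cF$ has finite support, and $\HH^1(X,\cF)$ surjects onto its global sections because $\HH^2$ vanishes on $Y$.

\begin{definition}\label{defW}
For nonempty connected $C\subseteq\Gamma$ put $C'=\{i\in C\mid Z_C\cdot E_i=0\}$. For $T\subseteq\Gamma$ define a cycle $W(T)$ recursively by $W(\emptyset)=0$ and
\[
W(T)=\sum_C\bigl(Z_C+W(C')\bigr),
\]
where $C$ runs over the connected components of $T$. Put $W=W(\Gamma)$.
\end{definition}

The recursion terminates, since $Z_C^2<0$ forces $C'\neq C$. By (D), the connected components of $\Gamma'$ correspond to the singular points of the blow-up of $\m$. Thus the connected sets that arise in computing $W$ correspond to the infinitely near singular points $p\in P$. Write $\Gamma_p$ for the set belonging to $p$, write $Z_p$ for its fundamental cycle, and put $e_p=-Z_p^2\geq2$. Then $W=\sum_{p\in P}Z_p$, as in the introduction.

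If $p\neq q$, then either the curves in $\Gamma_p$ do not meet those in $\Gamma_q$, or $\Gamma_q\subseteq\Gamma_p'$, or $\Gamma_p\subseteq\Gamma_q'$. Consequently
\begin{equation}\label{orth}
Z_p\cdot Z_q=0\qquad\text{for }p\neq q.
\end{equation}
For an ADE graph the $Z_p$ form Kostant's cascade of orthogonal roots \cite{Kostant}.

For a sheaf $Q$ supported on $E$, let $[Q]$ be the cycle whose coefficient at $E_i$ is the length of $Q$ at the generic point of $E_i$. By Riemann--Roch, every vector bundle $\cF$ satisfies
\begin{equation}\label{RR}
\chi(Q\otimes\cF)=(\rk\cF)\,\chi(Q)+c_1(\cF)\cdot[Q].
\end{equation}
We call $Q$ \emph{acyclic} if $\HH^0(Q)=\HH^1(Q)=0$.

\begin{definition}
For a vector bundle $\cF$ on $X$, let $\cF^\circ\subseteq\cF$ be the subsheaf generated by the global sections, and put $Q(\cF)=\cF/\cF^\circ$.
\end{definition}

\begin{lemma}\label{circ}
Let $\cF$ be a vector bundle on $X$.
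\begin{enumerate}
\item The sheaf $Q(\cF)$ is supported on $E$, with $\HH^0(Q(\cF))=0$ and $\HH^1(Q(\cF))=\HH^1(\cF)$.
\item The sheaf $\cF^\circ$ is a vector bundle, and $c_1(\cF^\circ)=c_1(\cF)-[Q(\cF)]$.
\item The annihilator of $Q(\cF)$ in $\cO_X$ is $\cO_X(-\delta(\cF))$ for an effective cycle $\delta(\cF)$.
\item If $\cF\neq0$ and $\cF^\circ\subseteq\cF(-D)$ for an effective cycle $D$, then $\cF(-D)^\circ=\cF^\circ$ and $\delta(\cF)=D+\delta(\cF(-D))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The support statement holds because $\Spec R$ is affine and $\pi$ is an isomorphism off $E$. The rest of (1) follows from $\HH^0(\cF^\circ)=\HH^0(\cF)$ and $\HH^1(\cF^\circ)=0$.

In particular $Q(\cF)$ has no nonzero subsheaf of finite length. So $\cF^\circ$ has depth two at closed points and is locally free, and taking determinants gives (2). Also, every associated point of $Q(\cF)$ is the generic point of some $E_i$. Since $X$ is regular, this gives (3).

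In (4), the bundles $\cF$ and $\cF(-D)$ have the same global sections. The cycle $\delta(\cF)$ is the smallest $D_1$ with $\cF(-D_1)\subseteq\cF^\circ$, and any such $D_1$ satisfies $D_1\geq D$. The formula follows.
\end{proof}

We call a vector bundle $\cM$ \emph{full} if it is globally generated and $\HH^0(\cM)$ is CM. The next lemma is due to Artin--Verdier and Esnault \cite{AV,Esnault}. We recall the proof, since we allow any characteristic.

\begin{lemma}\label{full}
Taking global sections is an equivalence from full bundles to CM $R$-modules. A globally generated vector bundle $\cM$ is full if and only if $\HH^1(\cM^\vee\otimes\omega)=0$.
\end{lemma}

\begin{proof}
Over $R$, the CM modules are the reflexive modules. If $M$ is CM, then $\cF=(\pi^*M)^{\vee\vee}$ is a vector bundle. The module $\HH^0(\cF)$ is torsion-free, contains $M$, and agrees with $M$ off the closed point, so it equals $M$. Thus $\cF^\circ$ is full with global sections $M$. Any globally generated bundle $\cM$ equals $\pi^*\HH^0(\cM)/\mathrm{torsion}$, which shows that $\HH^0$ is fully faithful on such bundles.

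For globally generated $\cM$ there is an exact sequence
\[
0\to\HH^0(X,\cM)\to\HH^0(X\setminus E,\cM)\to\HH^1_E(\cM)\to0,
\]
whose middle term is the reflexive hull of the first. By the duality theorem of \cite{Lipman78}, the last term is the Matlis dual of $\HH^1(\cM^\vee\otimes\omega)$.
\end{proof}

For a CM module $M$ with full bundle $\cM$, put
\[
c(M)=c_1(\cM),\qquad r_p(M)=c(M)\cdot Z_p\quad(p\in P).
\]
The $r_p(M)$ are non-negative integers, because $\det\cM$ is nef.

\begin{definition}
A vector bundle $\cN$ is \emph{cospecial} if $\HH^1(\cN)=0$ and $\cN^\vee$ is globally generated.
\end{definition}

These are the duals of Wunram's special full bundles \cite{Wunram}. The vanishing argument in part (2) below is the one used in \cite[\S3]{Wemyss} to compare homomorphisms on $X$ and over $R$.

\begin{lemma}\label{cospecial}
\begin{enumerate}
\item Let $\cG$ be a globally generated vector bundle and $R^a\to\HH^0(\cG)$ a surjection. Then $\cN=\ker(\cO_X^a\to\cG)$ is cospecial, and $c_1(\cN^\vee)=c_1(\cG)$.
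\item If $\cN$ is cospecial, then $\cN^\vee$ and $\cN^\vee\otimes\omega$ are full.
\item For every nef line bundle $\cL$ there is a CM module $M$ with $c(M)=c_1(\cL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $0\to\cN\to\cO_X^a\to\cG\to0$ is exact on global sections, so $\HH^1(\cN)=0$. Its dual shows that $\cN^\vee$ is globally generated.

(2) Both bundles are globally generated by (B). We have $\HH^1(\cN)=0$, and so $\HH^1(\cN\otimes\omega)=0$ by (A). Now apply Lemma~\ref{full}.

(3) Apply (1) to $\cG=\cL$ and take $M=\HH^0(\cN^\vee)$.
\end{proof}

\section{Stable Annihilators and Corollaries}\label{stable}

The \emph{stable annihilator} $\sa M$ of a module $M$ is the ideal of those $r\in R$ for which multiplication by $r$ on $M$ factors through a free module. Write $\Omega M$ for the kernel of a surjection from a free module onto $M$. It is defined up to free summands, which affect none of our invariants.

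An element of $\sa M$ kills $\Ext^{\geq1}_R(M,-)$. Conversely, an element that kills the class of $0\to\Omega M\to R^a\to M\to0$ lies in $\sa M$. By dimension shifting it follows that
\begin{equation}\label{casyz}
\ca^{n+1}(R)=\bigcap_L\sa\Omega^nL\qquad(n\geq0).
\end{equation}
Dualizing a factorization shows that $\sa M=\sa M^*$ when $M$ is CM, where $M^*=\Hom_R(M,R)$.

\begin{proposition}\label{stableann}
If $M$ is a CM module with full bundle $\cM$, then
\[
\sa M=\ann_RQ(\cM^\vee)=I(\delta(\cM^\vee)).
\]
In particular the stable annihilator of every CM module is integrally closed.
\end{proposition}

\begin{proof}
By Lemma~\ref{full}, we have $r\in\sa M$ if and only if multiplication by $r$ on $\cM$ factors through some $\cO_X^a$. Dualizing, this holds if and only if multiplication by $r$ on $\cM^\vee$ does. In that case $r\cM^\vee\subseteq(\cM^\vee)^\circ$, so $r$ kills $Q(\cM^\vee)$.

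Conversely, suppose that $r$ kills $Q(\cM^\vee)$, so that it defines a map $\cM^\vee\to(\cM^\vee)^\circ$. By Lemma~\ref{cospecial}(1) there is an exact sequence
\[
0\to\cK\to\cO_X^a\to(\cM^\vee)^\circ\to0
\]
with $\HH^1(\cK)=0$. By (A) we have $\Ext^1_X(\cM^\vee,\cK)=\HH^1(\cM\otimes\cK)=0$, so the map lifts to $\cO_X^a$. This proves the first equality, and the second is Lemma~\ref{circ}(3). Finally, every $I(D)$ is an intersection of valuation ideals and so is integrally closed.
\end{proof}

To control the cycles $\delta(\cF)$ we use the following consequence of Riemann--Roch.

\begin{lemma}\label{support}
Let $Q$ be a sheaf supported on the curves in $T\subseteq\Gamma$, and let $\cL$ be a line bundle with $\cL\cdot E_i\geq0$ for all $i\in T$. Suppose that
\[
\HH^0(Q)=0=\HH^1(Q\otimes\cL^{-1}).
\]
Then $Q$ is acyclic, and is supported on the curves in $T$ with $\cL\cdot E_i=0$.
\end{lemma}

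\begin{proof}
By the hypotheses and \eqref{RR},
\[
0\leq\chi(Q\otimes\cL^{-1})=\chi(Q)-\cL\cdot[Q]\leq\chi(Q)\leq0.
\]
So $\chi(Q)=0$, which makes $Q$ acyclic, and also $\cL\cdot[Q]=0$. Since $\HH^0(Q)=0$, the support of $Q$ has no isolated points and equals the support of $[Q]$.
\end{proof}

\begin{lemma}\label{cascade}
Let $Q$ be an acyclic sheaf supported on the curves in $T\subseteq\Gamma$.
\begin{enumerate}
\item If $T$ is connected, then the subsheaf $\cO_X(-Z_T)\cdot Q$ is acyclic and supported on the curves in $T'$.
\item The ideal sheaf $\cO_X(-W(T))$ annihilates $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $Q'=\cO_X(-Z_T)\cdot Q$. As a subsheaf of $Q$, it has no global sections. The twist $Q'(Z_T)$ is a quotient of $Q$, so $\HH^1(Q'(Z_T))=0$. Apply Lemma~\ref{support} with $\cL=\cO_X(-Z_T)$.

(2) The sheaf $Q$ is a direct sum over the connected components of $T$, so this follows from (1) by induction on $|T|$.
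\end{proof}

The next result is the main calculation. The sheaves $Q(\cN)$ in it occur in the work of Bodzenta and Bondal \cite{BB} as projective objects in the category of acyclic sheaves, although we do not use this.

\begin{theorem}\label{structure}
Let $\cN$ be cospecial and put $c=c_1(\cN^\vee)$. Then $Q(\cN)$ is acyclic, and
\[
[Q(\cN)]=\sum_{p\in P}(c\cdot Z_p)\,Z_p,\qquad\quad
\delta(\cN)=\sum_{p\in P,\ c\cdot Z_p>0}Z_p .
\]
\end{theorem}

\begin{proof}
Acyclicity follows from Lemma~\ref{circ}(1). We prove the formulas for all rational surface singularities at once, by induction on $|\Gamma|$.

Since $\cN^\vee$ is globally generated, there is an embedding $\cN\subseteq\cO_X^a$ with locally free cokernel. If some global section of $\cN$ has a coordinate that is a unit of $R$, then $\cN\cong\cO_X\oplus\cN_1$. Here $\cN_1$ is cospecial, with the same first Chern class as $\cN$, and $Q(\cN_1)\cong Q(\cN)$. Removing such summands, we may assume that $\HH^0(\cN)\subseteq\m R^a$. If now $\cN=0$, then both formulas read $0=0$. So assume $\cN\neq0$.

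By (C), and because $\cO_X^a/\cN$ is locally free,
\[
\cN^\circ\subseteq\cN\cap\cO_X(-Z)^a=\cN(-Z).
\]
Put $Q'=\cN(-Z)/\cN^\circ$. Then $Q'=\cO_X(-Z)\cdot Q(\cN)$, and there is an exact sequence
\[
0\to Q'\to Q(\cN)\to\cN\otimes\cO_Z\to0.
\]
By Lemma~\ref{cascade}(1), the sheaf $Q'$ is acyclic and supported on the curves in $\Gamma'$. Hence $\cN\otimes\cO_Z$ is acyclic too, and \eqref{RR} gives
\[
0=\chi(\cN\otimes\cO_Z)=\rk\cN-c\cdot Z.
\]
In particular $c\cdot Z>0$. Together with Lemma~\ref{circ}(4), which also shows that $Q'=Q(\cN(-Z))$, we obtain
\begin{equation}\label{step}
[Q(\cN)]=(c\cdot Z)Z+[Q'],\qquad\delta(\cN)=Z+\delta(\cN(-Z)).
\end{equation}

It remains to identify $Q'$. We have $Q'=\bigoplus_yQ'_y$, where $y$ runs over the singular points of the blow-up of $\m$, and each $Q'_y$ is acyclic and supported on the curves in $\Gamma_y$. If there are no such points, then $Q'=0$ and we are done. Otherwise fix $y$ and put $\cN_y=\cN|_{X_y}$. This bundle is cospecial on $X_y$, by the remark following (D). Since $\cO_X(-Z)$ is trivial on $X_y$, restriction gives an exact sequence
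\[
0\to\cN^\circ|_{X_y}\to\cN_y\to Q'_y\to0.
\]
The first term is globally generated. It also contains every global section of $\cN_y$, because $\HH^0(Q'_y)=0$. So it equals $(\cN_y)^\circ$, and
\[
Q'_y\cong Q(\cN_y).
\]
As $|\Gamma_y|<|\Gamma|$, the induction hypothesis computes $[Q'_y]$ and the annihilator of $Q'_y$. The set $P$ is the disjoint union of the closed point of $\Spec R$ and the corresponding sets for the points $y$. Substituting into \eqref{step} therefore gives both formulas.
\end{proof}

\begin{theorem}\label{syzygy}
Let $M$ be a CM module. Then for all $n\geq1$ and all $p\in P$
\[
r_p(\Omega^nM)=(e_p-1)^n\,r_p(M),\qquad\quad
\sa\Omega^nM=I\Bigl(\sum_{q\in P,\ r_q(M)>0}Z_q\Bigr).
\]
\end{theorem}

\begin{proof}
Choose a surjection $R^a\to M$, and let
\begin{equation}\label{presentation}
0\to\cN\to\cO_X^a\to\cM\to0
\end{equation}
be the induced sequence, where $\cM$ is the full bundle of $M$. By Lemma~\ref{cospecial}(1), the bundle $\cN$ is cospecial with $c_1(\cN^\vee)=c(M)$. Also $\HH^0(\cN)=\Omega M$, which is CM.

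Thus $\cN^\circ$ is the full bundle of $\Omega M$. By Lemma~\ref{circ}(2) and Theorem~\ref{structure},
\[
c(\Omega M)=-c(M)-\sum_{q\in P}r_q(M)Z_q.
\]
Intersecting with $Z_p$ and using \eqref{orth} gives $r_p(\Omega M)=(e_p-1)r_p(M)$. Iterating proves the first formula.

By Lemma~\ref{cospecial}(2), the bundle $\cN^\vee$ is the full bundle of a CM module $M_1$. By Lemma~\ref{full},
\[
M_1^*=\Hom_X(\cN^\vee,\cO_X)=\HH^0(\cN)=\Omega M.
\]
Hence $\sa\Omega M=\sa M_1=I(\delta(\cN))$ by Proposition~\ref{stableann}, and Theorem~\ref{structure} gives the second formula for $n=1$. For general $n$, apply this to $\Omega^{n-1}M$. Since $e_q\geq2$, the first formula shows that $r_q(\Omega^{n-1}M)>0$ if and only if $r_q(M)>0$.
\end{proof}

Recall that $\Dsg(R)$ is the quotient of the bounded derived category of $R$ by the perfect complexes. The annihilator of an object is the annihilator of its identity morphism, and $\ann_R\Dsg(R)$ is the intersection of these ideals. Every object is isomorphic to a shift of a module, and hence, on taking syzygies, to a shift of a CM module. For modules $L$ and $L'$ we have \cite{KV,Beligiannis}
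\[
\Hom_{\Dsg(R)}(L,L')=\varinjlim_n\underline{\Hom}_R(\Omega^nL,\Omega^nL'),
\]
where $\underline{\Hom}$ denotes homomorphisms modulo those that factor through a free module. So the annihilator of $L$ in $\Dsg(R)$ is $\bigcup_n\sa\Omega^nL$.

\begin{theorem}\label{main}
Let $R$ be a rational surface singularity. Then for all $n\geq4$
\[
\ca^n(R)=\ca(R)=\ann_R\Dsg(R)=I(W).
\]
\end{theorem}

\begin{proof}
For any module $L$, the module $\Omega^2L$ is CM, so $I(W)\subseteq\sa\Omega^3L$ by Theorem~\ref{syzygy}. By \eqref{casyz} and the preceding paragraph,
\[
I(W)\subseteq\ca^4(R)\subseteq\ca^n(R)\subseteq\ca(R)\subseteq\ann_R\Dsg(R).
\]
By Lemma~\ref{cospecial}(3) there is a CM module $M$ with $c(M)\cdot E_i>0$ for all $i$. Then $r_p(M)>0$ for all $p$, so $\sa\Omega^jM=I(W)$ for all $j\geq1$. Thus $M$ has annihilator $I(W)$ in $\Dsg(R)$, and all the inclusions are equalities.
\end{proof}

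The same argument determines the annihilators of individual objects. Call a subset $S\subseteq P$ \emph{initial} if $q\in S$ and $\Gamma_q\subseteq\Gamma_p$ imply $p\in S$.

\begin{corollary}\label{objects}
The annihilators of the objects of $\Dsg(R)$ are precisely the ideals $I(\sum_{p\in S}Z_p)$ with $S\subseteq P$ initial. In particular there are only finitely many.
\end{corollary}

\begin{proof}
By Theorem~\ref{syzygy}, the annihilator of a CM module $M$ in $\Dsg(R)$ has this form with $S=\{p\mid r_p(M)>0\}$. This set is initial, since $p\in S$ if and only if $c(M)\cdot E_i>0$ for some $i\in\Gamma_p$.

Conversely, let $S$ be initial. For each $q\in S$ choose $i_q\in\Gamma_q\setminus\Gamma_q'$. Then $i_q\in\Gamma_p$ if and only if $\Gamma_q\subseteq\Gamma_p$. Since the intersection matrix is invertible over $\mathbb{Q}$, there is a line bundle with positive degree on the curves $E_{i_q}$ and degree zero on the others. Lemma~\ref{cospecial}(3) now provides a CM module $M$ with $\{p\mid r_p(M)>0\}=S$.
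\end{proof}

\begin{corollary}\label{tor}
Let $M$ and $N$ be CM modules. Then for all $n\geq1$
\[
\operatorname{length}\Tor_n^R(M,N)=\sum_{p\in P}(e_p-1)^n\,r_p(M)\,r_p(N).
\]
For $n=0$, the right-hand side is the length of the torsion submodule of $M\otimes_RN$.
\end{corollary}

\begin{proof}
We begin with $n=0$. Take $\cN$ as in \eqref{presentation}, and let $\cG$ be the full bundle of $N$. Choose a surjection $R^b\to\Omega M$. The kernel $\cK$ of $\cO_X^b\to\cN^\circ$ has $\HH^1(\cK\otimes\cG)=0$, by Lemma~\ref{cospecial}(1) and (A). So $N^b\to\HH^0(\cN^\circ\otimes\cG)$ is onto, and
\[
M\otimes_RN=\operatorname{coker}(N^b\to N^a)=N^a/\HH^0(\cN^\circ\otimes\cG).
\]
The further quotient $N^a/\HH^0(\cN\otimes\cG)$ embeds in the torsion-free module $\HH^0(\cM\otimes\cG)$. Since $\HH^1(\cN^\circ\otimes\cG)=0$, the torsion submodule of $M\otimes_RN$ is therefore
\[
\HH^0(\cN\otimes\cG)/\HH^0(\cN^\circ\otimes\cG)=\HH^0(Q(\cN)\otimes\cG).
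\]
By (A) we have $\HH^1(Q(\cN)\otimes\cG)=0$. By \eqref{RR} and Theorem~\ref{structure}, the length is thus $c(N)\cdot[Q(\cN)]=\sum_pr_p(M)r_p(N)$.

For $n\geq1$, the module $\Tor_n^R(M,N)$ is torsion, and it is the kernel of a map from $\Omega^nM\otimes_RN$ to a direct sum of copies of $N$. So it is the torsion submodule of $\Omega^nM\otimes_RN$. Now use the case $n=0$ and Theorem~\ref{syzygy}.
\end{proof}

\section{The Annihilator in Degree Three}\label{degree3}

If $x,y$ is a system of parameters, then $\Ext^2_R(R/(x^j,y^j),R)$ has annihilator $(x^j,y^j)$ for every $j\geq1$. Hence $\ca^n(R)=0$ for $n\leq2$. In degree three, \eqref{casyz} gives
\begin{equation}\label{ca3}
\ca^3(R)=\bigcap_{M\text{ CM}}\sa M,
\end{equation}
because the second syzygies are exactly the reflexive modules. We compute this intersection without classifying the CM modules.

Consider the effective cycles $D$ with $(K+D)\cdot E_i\leq0$ for all $i$. They exist by negative definiteness, and they are closed under taking coefficientwise minima. Let $F$ be the smallest one, and put
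\[
\cL=\omega^{-1}(-F),\qquad T=\{i\in\Gamma\mid\cL\cdot E_i=0\}.
\]
Then $\cL$ is nef. For a rational double point we have $F=0$ and $T=\Gamma$.

\begin{theorem}\label{third}
Let $R$ be a rational surface singularity. Then $\ca^3(R)=I(F+W(T))$.
\end{theorem}

\begin{proof}
By \eqref{ca3} and Proposition~\ref{stableann}, it suffices to show that $\delta(\cM^\vee)\leq F+W(T)$ for every full bundle $\cM$, and that the reverse inequality holds for one of them.

Let $\cM$ be full and put $Q=Q(\cM^\vee)$. Then $\HH^0(Q)=0$ by Lemma~\ref{circ}, and $\HH^1(Q\otimes\omega)=0$ by Lemma~\ref{full} and (A). The subsheaf $Q'=\cO_X(-F)\cdot Q$ has no global sections. Moreover $Q'\otimes\cL^{-1}=Q'(F)\otimes\omega$ is a quotient of $Q\otimes\omega$, so its $\HH^1$ vanishes. By Lemma~\ref{support}, the sheaf $Q'$ is acyclic and supported on the curves in $T$. By Lemma~\ref{cascade}(2), it is annihilated by $\cO_X(-W(T))$. Thus $\delta(\cM^\vee)\leq F+W(T)$.

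For the reverse inequality, apply Lemma~\ref{cospecial}(1) to a line bundle of positive degree on every $E_i$. This gives a cospecial bundle $\cN\subseteq\cO_X^a$, with locally free cokernel, such that $c_1(\cN^\vee)\cdot E_i>0$ for all $i$. By Lemma~\ref{cospecial}(2), the bundle $\cM=\cN^\vee\otimes\omega$ is full.

Let $s$ be a nonzero section of $\omega^{-1}$, and let $D$ be the exceptional part of its divisor. The remaining part meets every $E_i$ non-negatively, so $(K+D)\cdot E_i\leq0$ for all $i$. Hence $D\geq F$, and $s$ is a section of $\cL$. Since $\cM^\vee=\cN\otimes\omega^{-1}$ is a subbundle of $(\omega^{-1})^{\oplus a}$, it follows that
\[
(\cM^\vee)^\circ\subseteq\cM^\vee(-F)=\cN\otimes\cL.
\]
By Lemma~\ref{circ}(4), we get $\delta(\cM^\vee)=F+\delta(\cN\otimes\cL)$.

Now apply (D) to $\cL$. Let $C$ be a connected component of $T$, contracted to the point $y$. On $X_y$ the bundle $\cN\otimes\cL$ is isomorphic to the cospecial bundle $\cN_y=\cN|_{X_y}$. Global sections on $X$ restrict to global sections on $X_y$, so $Q(\cN\otimes\cL)|_{X_y}$ surjects onto $Q(\cN_y)$. By Theorem~\ref{structure} applied on $X_y$,
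\[
\delta(\cN\otimes\cL)\geq\delta(\cN_y)=W(C).
\]
The cycles $W(C)$ for different components have disjoint supports. Hence $\delta(\cN\otimes\cL)\geq W(T)$, as required.
\end{proof}

To compute colengths, write $\overline D$ for the smallest anti-nef cycle with $\overline D\geq D$. The exceptional part of the divisor of a nonzero element of $R$ is anti-nef, so $I(D)=I(\overline D)$. By (A) and (B), both $\HH^1(\cO_X(-\overline D))$ and $\HH^1(\cO_{\overline D})$ vanish. Hence
\begin{equation}\label{colength}
\operatorname{length}R/I(D)=\chi(\cO_{\overline D})=-\tfrac12\,\overline D\cdot(\overline D+K).
\end{equation}

\begin{corollary}\label{numerical}
Let $R$ be a rational surface singularity.
\begin{enumerate}
\item For $n\geq3$ the ideal $\ca^n(R)$ is integrally closed, and its colength depends only on the dual graph.
\item $\ca(R)=\m$ if and only if the blow-up of $\m$ is regular.
\item $\ca^3(R)=\m$ if and only if $|\Gamma|\leq2$.
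\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorems~\ref{main} and~\ref{third} together with \eqref{colength}. By (C), a nonzero effective cycle $D$ has $I(D)=\m$ if and only if $D\leq Z$. Now $W\leq Z$ if and only if $P$ has one element, which proves (2).

For (3), we claim that $F+W(T)\leq Z$ if and only if
\begin{equation}\label{strict}
(K+Z)\cdot E_i<0\quad\text{for all }i.
\end{equation}
If $K\cdot E_i=0$ for all $i$, then $F+W(T)=W$, and both conditions say that $\Gamma'=\emptyset$. Otherwise $F$ is nonzero and anti-nef, so $F\geq Z$. Then both conditions say that $F=Z$ and $T=\emptyset$. This proves the claim.

Since $\chi(\cO_Z)=1$, we have $(K+Z)\cdot Z=-2$. So \eqref{strict} forces $|\Gamma|\leq2$. Conversely, if $|\Gamma|\leq2$, then $Z$ is reduced and $(K+Z)\cdot E_i=|\Gamma|-3<0$ for all $i$.
\end{proof}

\section{Examples}\label{examples}

When the fundamental cycle is reduced, the recursion for $W$ has a closed form.

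\begin{lemma}\label{reduced}
Suppose that $Z=\sum_iE_i$, and put $B=\{i\mid Z\cdot E_i<0\}$. Then
\[
W=\sum_{i\in\Gamma}\bigl(1+\operatorname{dist}(i,B)\bigr)E_i,
\]
where distance is measured in the dual graph.
\end{lemma}

\begin{proof}
For connected $C\subseteq\Gamma'$ we have $Z_C=\sum_{i\in C}E_i$. For $i\in C$, the number $-Z_C\cdot E_i$ then counts the neighbours of $i$ outside $C$. By induction, the vertices that remain after $j$ steps of the recursion are those at distance at least $j$ from $B$.
\end{proof}

These coefficients also occur in Spivakovsky's description of the polar curves of such singularities \cite{Spivakovsky}.

\medskip\noindent
\textbf{Cyclic quotients.} Suppose that the dual graph is a chain with self-intersection numbers $-b_1,\dots,-b_t$. Lemma~\ref{reduced} applies with
\[
B=\{1,t\}\cup\{i\mid b_i\geq3\}.
\]
If some $b_i\geq3$, then $F=Z$ and $T=\{2,\dots,t-1\}$. So $\ca^3(R)$ is found by applying the same rule to the chain with its two ends removed, and then adding $Z$.

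\begin{example}
Let $R=\mathbb{C}[[x,y]]^G$ with $G=\frac1{21}(1,8)$. Since $\frac{21}{8}=[3,3,3]$, we obtain
\[
W=E_1+E_2+E_3,\qquad F+W(T)=E_1+2E_2+E_3.
\]
So $\ca^n(R)=\m$ for $n\geq4$, whereas $\ca^3(R)$ has colength $3$ by \eqref{colength}. Explicitly,
\[
\m=(x^{21},\ x^{13}y,\ x^5y^2,\ x^2y^5,\ xy^{13},\ y^{21}),
\]
and an invariant monomial of degree $7j$ vanishes to order $j$ along $E_2$. Thus $x^5y^2$ and $x^2y^5$ annihilate every $\Ext^4$, but neither annihilates every $\Ext^3$.
\end{example}

\noindent
\textbf{Non-reduced fundamental cycles.} Here we use Definition~\ref{defW} directly.

\begin{example}
Consider the graph $E_8$. We list coefficients along the chain of seven curves, followed by the coefficient of the curve attached to the third. The set $P$ has eight elements, and the four of type $A_1$ are collected in one row.
\[
\begin{array}{c|ccccccc|c}
E_8&2&4&6&5&4&3&2&3\\
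E_7&2&3&4&3&2&1&0&2\\
D_6&0&1&2&2&2&1&0&1\\
D_4&0&1&2&1&0&0&0&1\\
4A_1&0&1&0&1&0&1&0&1\\ \hline
W&4&10&14&12&8&6&2&8\\
\overline W&5&10&15&12&9&6&3&8
\end{array}
\]
Since $\overline W^2=-8$, the ideal $\ca(R)$ has colength $4$. This holds for every singularity with this graph, including the additional forms in characteristics $2$, $3$ and $5$. For $\mathbb{C}[[x,y,z]]/(x^5+y^3+z^2)$ the ideal is $(z,y^2,xy,x^3)$. It is the preimage of the conductor of the curve $x^5+y^3=0$, in agreement with \cite{Esentepe}.
\end{example}

\begin{example}
Let the dual graph consist of a $(-2)$-curve $E_0$ meeting three disjoint $(-3)$-curves $E_1,E_2,E_3$. Over $\mathbb{C}$ this is the graph of a rational singularity that is not a quotient singularity. Here $Z=2E_0+E_1+E_2+E_3$, and $Z\cdot E_i=-1$ for all $i$. So $\ca(R)=\m$.

On the other hand $F=Z$ and $T=\{1,2,3\}$, which gives
\[
\overline{F+W(T)}=3E_0+2E_1+2E_2+2E_3.
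\]
By \eqref{colength}, the ideal $\ca^3(R)$ has colength $6$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Artin}
M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{AV}
M.~Artin and J.-L.~Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. \textbf{270} (1985), 79--82.

\bibitem{Beligiannis}
A.~Beligiannis, \emph{The homological theory of contravariantly finite subcategories: Auslander--Buchweitz contexts, Gorenstein categories and (co-)stabilization}, Comm. Algebra \textbf{28} (2000), 4547--4596.

\bibitem{BB}
A.~Bodzenta and A.~Bondal, \emph{Flops and spherical functors}, Compos. Math. \textbf{158} (2022), 1125--1187.

\bibitem{Esentepe}
\"O.~Esentepe, \emph{The cohomology annihilator of a curve singularity}, J. Algebra \textbf{541} (2020), 359--379.

\bibitem{Esnault}
H.~Esnault, \emph{Reflexive modules on quotient surface singularities}, J. Reine Angew. Math. \textbf{362} (1985), 63--71.

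\bibitem{IW}
O.~Iyama and M.~Wemyss, \emph{The classification of special Cohen--Macaulay modules}, Math. Z. \textbf{265} (2010), 41--83.

\bibitem{IT}
S.~B.~Iyengar and R.~Takahashi, \emph{Annihilation of cohomology and strong generation of module categories}, Int. Math. Res. Not. (2016), no.~2, 499--535.

\bibitem{KV}
B.~Keller and D.~Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 225--228.

\bibitem{Kostant}
B.~Kostant, \emph{The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group}, Mosc. Math. J. \textbf{12} (2012), 605--620.

\bibitem{Lipman69}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem{Lipman78}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978), 151--207.

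\bibitem{Liu}
J.~Liu, \emph{Annihilators and dimensions of the singularity category}, Nagoya Math. J. \textbf{250} (2023), 533--548.

\bibitem{MOWY}
K.~Maeda, T.~Okuma, K.-i.~Watanabe and K.~Yoshida, \emph{Nearly Gorenstein rational surface singularities}, preprint.

\bibitem{Spivakovsky}
M.~Spivakovsky, \emph{Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. \textbf{131} (1990), 411--491.

\bibitem{Tjurina}
G.~N.~Tjurina, \emph{Absolute isolatedness of rational singularities and triple rational points}, Funct. Anal. Appl. \textbf{2} (1968), 324--333.

\bibitem{Wang}
H.-J.~Wang, \emph{On the Fitting ideals in free resolutions}, Michigan Math. J. \textbf{41} (1994), 587--608.

\bibitem{Wemyss}
M.~Wemyss, \emph{The $\mathrm{GL}(2,\mathbb{C})$ McKay correspondence}, Math. Ann. \textbf{350} (2011), 631--659.

\bibitem{Wunram}
J.~Wunram, \emph{Reflexive modules on quotient surface singularities}, Math. Ann. \textbf{279} (1988), 583--598.

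\end{thebibliography}

\end{document}
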